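# Asymptotic analysis at any order of Maxwell's problem around a polyhedron with a thin layer

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study time-harmonic electromagnetic scattering, at any positive frequency, by a perfectly conducting Lipschitz polyhedron carrying a coating of thickness $\varepsilon$. The coating may be anisotropic, absorbing, multilayered or partial, and the edges and vertices may be rounded at scale $\varepsilon$. We prove that the field has an asymptotic expansion at any order in powers of $\varepsilon$ and $\ln\varepsilon$, with error estimates valid up to the boundary. The exponents are explicit in terms of the dihedral angles and of the Laplace singularities of the vertices. The proof embeds Maxwell's equations in a Hodge–Dirac system and proceeds by induction over faces, edges and vertices. It also covers Helmholtz's equation with a Dirichlet or Neumann condition, in any dimension.

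**Keywords:** asymptotic analysis, Maxwell's equations, thin layers, edge and vertex singularities, Hodge–Dirac operator.

## Introduction

A coated conductor is a basic model in radar scattering. Its coating is usually too thin to be meshed, so one looks for an expansion of the field with respect to the thickness $\varepsilon$. For smooth obstacles this is classical, and only integer powers of $\varepsilon$ occur [EngNed93, BenLem96].

Corners produce non-integer powers and logarithms. In two dimensions, complete expansions were obtained for Poisson's problem in [CalCosDauVia06], and for periodic layers in [DelSchSem16]. Baudet [Bau24] reached any order for Helmholtz's equation in a sector, with absorption and a Dirichlet condition. His thesis [Bau26] adds effective models in the same geometry. Perturbations of isolated points and of smooth edges are studied in [MazNazPla00], and Maxwell's equations with small cavities in [KorPlaSar21]. The singularities of electromagnetic fields on an uncoated polyhedron are described in [CosDau00].

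We know of no expansion at any order for Maxwell's equations on a coated polyhedron. There are two obstacles. First, the near field of a vertex lives on an infinite cone whose own edges and faces are coated, so its behavior at infinity is again a multiscale problem. Second, the equations are not elliptic and the fields are not in $H^1$. The limit field does not even satisfy the divergence constraint of the coated problem.

This paper provides such an expansion, without assuming absorption. It rests on three ideas.

1. We use a first-order system on differential forms. All residuals are then functions in $L^2$, and no regularity of the coating is needed.
2. We prove that a solution of the limit problem can be lifted to an approximate solution of the coated problem. Applied on a tangent cone, this statement builds the near fields. Applied on the obstacle, it builds the expansion.
3. The strongest singularities are lifted through their potentials. This removes spurious exponents such as $2\pi/\Theta-1$.

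Several ingredients are borrowed. The elliptic extension of Maxwell's equations is used in [Pic84a, KorPlaSar21], and its form with rough coefficients in [AxeKeiMcI06]. On cones we follow [Kon67, Che83]. The transfer of residuals between scales comes from the compound expansions of [MazNazPla00], and Lemma 2.6 is close in spirit to the series of operators of [Bau24]. Appendix B adapts compactness arguments of [Sim85, AveLin87].

Our obstacle is bounded and its faces are flat. We do not treat screens, curved edges, or the infinite sector of [Bau24].

Section 1 states the result and sets up the method. Section 2 introduces the singularities and the spaces in which we compute. Section 3 builds the expansion, and Section 4 proves the error estimates.

## 1 Setting of the problem and the method

### 1.1 Definition of the problem and main result

Let $n\ge2$, and let $\Omega\subset\mathbb R^n$ be a connected Lipschitz domain with bounded complement. We assume that $\partial\Omega$ is the union of a finite complex of convex polytopes. Their relative interiors are called *cells*.

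Let $F$ be a cell of dimension $k$ and codimension $c=n-k$, and let $L_F$ be its affine hull. We write $x=y+z$ with $y\in L_F$ and $z\in F^\perp$. Near $F$, the domain $\Omega$ coincides with $L_F+C_F$, where $C_F\subset F^\perp$ is an open cone. Let $\Sigma_F$ be the trace of $C_F$ on the unit sphere. We denote by $\rho_k$ the distance to the union of the cells of dimension $<k$, with $\rho_0:=1$.

The coated obstacle is described by an open set $\Omega_\varepsilon$ and by a matrix function $M_\varepsilon$ that gathers the material coefficients.

**Assumption 1.1: thin layer.** There is $\kappa>0$ such that the following holds for small $\varepsilon$.

- (A1) $M_\varepsilon$ is measurable and uniformly bounded, and $\operatorname{Re}\langle M_\varepsilon\xi,\xi\rangle\ge\kappa|\xi|^2$.
- (A2) $\Omega_\varepsilon=\Psi_\varepsilon(\Omega)$, where the maps $\Psi_\varepsilon:\mathbb R^n\to\mathbb R^n$ are uniformly bi-Lipschitz. Both $\Psi_\varepsilon$ and $M_\varepsilon$ equal the identity at distance $\ge\varepsilon/\kappa$ from $\partial\Omega$.
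- (A3) For each cell $F$ there are an open set $\Omega_F\subset F^\perp$ (a half-line if $c=1$) and a function $M_F$ with the following property. If $y\in F$ and $\varepsilon\le\kappa\rho_k(y)$, then in the ball $B_y:=B(y,8\kappa\rho_k(y))$ we have
$$\Omega_\varepsilon=L_F+\varepsilon\Omega_F,\qquad M_\varepsilon(x)=M_F(z/\varepsilon).$$

**Examples:** Let $\Gamma_1,\dots,\Gamma_m$ be unions of closed cells. One may take $\Omega_\varepsilon=\Omega$ and let $M_\varepsilon$ be a function of the numbers $\min(1,\operatorname{dist}(x,\Gamma_i)/\varepsilon)$, satisfying (A1) and equal to the identity at $(1,\dots,1)$. This describes multilayered and partial coatings. A convex obstacle may also be replaced by its $\varepsilon$-neighborhood, which rounds its edges and vertices.

Let $\omega>0$ and $f\in C_c^\infty(\Omega)$, and let $M_\varepsilon$ gather two coefficients $\mathsf a_\varepsilon$ and $\mathsf b_\varepsilon$. For $n=3$, Maxwell's problem is to find $u_\varepsilon$, in $H(\operatorname{curl})$ on bounded subsets of $\Omega_\varepsilon$, such that
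$$\operatorname{curl}(\mathsf a_\varepsilon\operatorname{curl}u_\varepsilon)-\omega^2\mathsf b_\varepsilon u_\varepsilon=f\ \text{ in }\Omega_\varepsilon,\qquad \mathbf n\times u_\varepsilon=0\ \text{ on }\partial\Omega_\varepsilon,\tag{1.1}$$
with the Silver–Müller condition. For $n\ge2$ we also consider
$$-\operatorname{div}(\mathsf a_\varepsilon\nabla u_\varepsilon)-\omega^2\mathsf b_\varepsilon u_\varepsilon=f\ \text{ in }\Omega_\varepsilon,\tag{1.2}$$
with a Dirichlet or Neumann condition and Sommerfeld's condition. Scattering of an incident wave reduces to these problems by a cutoff.

For each cell $F$, let $\mathcal N_F$ consist of the number $c/2$ and of the numbers
$$\nu=\sqrt{\Lambda+(c/2-1-j)^2},\tag{1.3}$$
where $\Lambda>0$ is an eigenvalue of $\delta d$ on the $j$-forms of $\Sigma_F$ with zero tangential trace. Let $\mathbb P$ be the additive monoid generated by the sums $\nu+\nu'$, where $\nu$ and $\nu'$ belong to the same $\mathcal N_F$. For $n=3$ these sets are:

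| cell | elements of $\mathcal N_F$ |
|---|---|
| face | $1/2$ |
| edge of opening $\Theta$ | $1$ and $m\pi/\Theta$, $m\ge1$ |
| vertex | $3/2$ and $\mu+1/2$, where $\mu>0$ and $\mu(\mu+1)$ is a Dirichlet or Neumann eigenvalue of $\Sigma_F$ |

The set $\mathbb P$ is locally finite. By Lemma 2.1, its smallest positive element is $1$.

**Theorem 1.2: asymptotic expansion of $u_\varepsilon$.** *Under Assumption 1.1, each of the problems (1.1), (1.2) has a unique solution for small $\varepsilon$. There are integers $n_p$ and fields $u_{p,\ell}\in C^\infty(\Omega)$, independent of $\varepsilon$, such that for all $P\ge0$, $m\in\mathbb N$ and compact $Y\subset\Omega$,*
$$\Big\|u_\varepsilon-\sum_{p\in\mathbb P\cap[0,P]}\ \sum_{\ell=0}^{n_p}\varepsilon^p\ln^\ell\!\varepsilon\;u_{p,\ell}\Big\|_{C^m(Y)}=o(\varepsilon^P).$$
*Moreover $n_0=0$, and $u_{0,0}$ solves the problem without layer.*

The far-field pattern therefore has the same kind of expansion. Theorem 4.2 gives an approximation at any order that also holds in the layer and near the edges and vertices.

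**Remark:** A plane corner generates $\mathbb N+\frac\pi\Theta\mathbb N$, without $\pi/\Theta$ unless this is an integer. This agrees with [Bau24], where the coefficient of $\varepsilon^{\pi/\Theta}$ is found to vanish. We do not claim that every $p\in\mathbb P$ has a non-zero coefficient.

### 1.2 Reduction to a first-order system

From now on, fields take values in the exterior algebra of $\mathbb C^n$ and are extended by $0$ outside $\Omega_\varepsilon$. A field $U\in L^2$ is in the domain of $d$ if its extension satisfies $dU\in L^2(\mathbb R^n)$. It is in the domain of $\delta$ if $\delta U\in L^2(\Omega_\varepsilon)$ in the sense of distributions in $\Omega_\varepsilon$.

We use the following standard facts, valid on bi-Lipschitz images of Lipschitz domains of $\mathbb R^n$ or of a sphere [Pic84b, AxeMcI04].

- The operators $d$ and $\delta$ are closed, nilpotent and adjoint to each other, and $d$ commutes with bi-Lipschitz pull-backs.
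- On a bounded domain, $\operatorname{dom}d\cap\operatorname{dom}\delta$ is compactly embedded in $L^2$, the ranges are closed, and $\ker d\cap\ker\delta$ is isomorphic to the relative cohomology.

For any matrix $M_\varepsilon$ on the exterior algebra satisfying Assumption 1.1, we set
$$\mathcal D_\varepsilon:=d+M_\varepsilon^{-1}\delta M_\varepsilon,\qquad \operatorname{dom}\mathcal D_\varepsilon:=\operatorname{dom}d\cap M_\varepsilon^{-1}\operatorname{dom}\delta,$$
and $\mathcal D_0:=d+\delta$ on $\Omega$. For a scalar Lipschitz function $\varphi$,
$$\mathcal D_\varepsilon(\varphi U)=\varphi\,\mathcal D_\varepsilon U+\sum_i\partial_i\varphi\;\sigma_iU,\qquad \sigma_iU:=dx_i\wedge U-M_\varepsilon^{-1}\iota_{e_i}M_\varepsilon U.\tag{1.4}$$
We call $U$ *admissible* in an open set $O\subset\mathbb R^n$ if $\chi U\in\operatorname{dom}\mathcal D_\varepsilon$ for all $\chi\in C_c^\infty(O)$. We will prove Theorem 1.2 for the problem
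$$(\mathcal D_\varepsilon-\omega)U_\varepsilon=f,\qquad U_\varepsilon\text{ admissible in }\mathbb R^n\text{ and outgoing}.\tag{1.5}$$
Here *outgoing* means that each component satisfies Sommerfeld's condition.

Let us check that this suffices. Take $M_\varepsilon$ block diagonal, with a block $M_{(j)}$ on $j$-forms, and write $\delta_M:=M_\varepsilon^{-1}\delta M_\varepsilon$.

Problem (1.1) reads $\delta_Mdu-\omega^2u=f$ on $j$-forms, with $j=1$, $M_{(j)}=\mathsf b_\varepsilon$ and $M_{(j+1)}=\mathsf a_\varepsilon$. The Dirichlet problem (1.2) is the case $j=0$. For Maxwell fields, the Silver–Müller condition is equivalent to the componentwise Sommerfeld condition [ColKre13]. The components of degrees $j$ and $j+1$ of (1.5) are
$$dU_{(j-1)}+\delta_MU_{(j+1)}=\omega U_{(j)}+f,\qquad dU_{(j)}+\delta_MU_{(j+2)}=\omega U_{(j+1)}.$$
Applying $\delta_M$ to the second equation shows that
$$u:=\omega^{-1}U_{(j)}-\omega^{-2}dU_{(j-1)}\tag{1.6}$$
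is a solution. Conversely, a homogeneous solution $u$ gives the homogeneous solution $u+\omega^{-1}du$ of (1.5). So existence, uniqueness and the expansion pass from $U$ to $u$.

The Neumann problem reads $d\delta_Mv-\omega^2v=f$ for the $n$-form $v=\mathsf b_\varepsilon u\,dx$, with $M_{(n)}=\mathsf b_\varepsilon^{-1}$ and $M_{(n-1)}=\mathsf a_\varepsilon^{-1}$. It is solved by $v=\omega^{-1}U_{(n)}$, and uniqueness follows by considering $v+\omega^{-1}\delta_Mv$.

### 1.3 The model problems

We argue simultaneously in several *settings*.

- In the *physical setting*, $X:=\mathbb R^n$ and $\mathcal L_\varepsilon:=\mathcal D_\varepsilon-\omega$.
- In the *conical setting of a cell $F$*, the origin is placed in $F$. The domain is $L_F+\varepsilon\Omega_F$ and the coefficient is $M_F(z/\varepsilon)$, for all $\varepsilon>0$. The limit domain is $L_F+C_F$. The cells are the tangent cones of the cells whose closure contains $F$. We set $X:=\mathbb R^n\setminus L_F$ and $\mathcal L_\varepsilon:=\mathcal D_\varepsilon$, and we only consider fields invariant along $L_F$.

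We keep the notations $\Omega,\Omega_\varepsilon,M_\varepsilon,\rho_k$ in every setting, and we identify a tangent cone with the cell it comes from. A dilation brings any bounded part of a conical setting into a ball $B_y$ of the physical one. Hence (A3) holds in all settings with the same models. Likewise, $\Omega_\varepsilon=\Omega$ and $M_\varepsilon=\mathrm{Id}$ at distance $\ge\varepsilon/\kappa$ from $\partial\Omega$.

Unless stated otherwise, $O(\varepsilon^K)$ and limits as $\varepsilon\to0$ refer to $L^2_{\rm loc}(X)$, and estimates are uniform on compact subsets of $X$.

For a cell $F\subset X$ of dimension $k<n$, let
$$N_F:=\{y+z:\ y\in F,\ |z|<\kappa\rho_k(y)\}.$$
We also count $\Omega$ as a cell of dimension $n$, with $N_\Omega:=\Omega$.

If $F\not\subset\overline{F'}$, Hoffman's bound for polyhedra [Hof52] gives $\operatorname{dist}(y,F')\gtrsim\rho_k(y)$ on $F$. After decreasing $\kappa$, we obtain for $y\in F$:

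- (G1) In $B_y$, the cells coincide with their tangent cones at $y$. So, on $N_F$, the functions $\rho_l$ with $l>k$ and the sets $N_{F'}$ with $\dim F'>k$ are those of the conical setting of $F$. In particular $\rho_{k+1}=|z|$ there.
- (G2) If $N_{F'}$ meets $B_y$ and $\dim F'\ge k$, then $F\subset\overline{F'}$. So the sets $N_F$ with $\dim F=k$ are disjoint. Outside their union, $\rho_{k+1}\gtrsim\rho_k$.

We fix cutoffs $\chi_F$, supported in $N_F$ and equal to $1$ where $|z|/\rho_k(y)$ is small, with $|\partial^\alpha\chi_F|\lesssim\rho_k^{-|\alpha|}$. We take a function of $|z|/\varrho(y)$, where $\varrho\approx\rho_k$ is the harmonic mean of the distances to the affine hulls of the facets of $F$ (and $\varrho=1$ if $k=0$). In a conical setting, $\chi_F$ is then invariant under the dilations and translations of the setting.

Finally, let $\theta_k:=\theta(\kappa\rho_k/\varepsilon)$, where $\theta$ is smooth, vanishes on $[0,2]$ and equals $1$ on $[3,\infty)$. On $N_F\cap\operatorname{supp}\theta_k$, the medium is the model of $F$.

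The next lemma is proved in Appendix A.

**Lemma 1.3.** *The following holds in every setting.*

1. *We have $\|dU\|+\|\delta M_\varepsilon U\|\lesssim\|\mathcal D_\varepsilon U\|$. The adjoint of $M_\varepsilon\mathcal D_\varepsilon$ is $M_\varepsilon^*\mathcal D_\varepsilon'$, where $\mathcal D'_\varepsilon$ is built from $M_\varepsilon^*$. For invariant fields, this holds in $L^2(F^\perp)$.*
2. *Let $\varepsilon_m\to0$ with $\varepsilon_m\ge0$. Let $U_m$ be admissible in $O$, with $U_m$ and $\mathcal D_{\varepsilon_m}U_m$ bounded in $L^2_{\rm loc}(O)$. Then a subsequence converges in $L^2_{\rm loc}(O)$ to a field $U$ admissible for $\mathcal D_0$, and $\mathcal D_{\varepsilon_m}U_m\rightharpoonup\mathcal D_0U$.*
3. *Let $y\in F$ and let $V$ be admissible for $\mathcal D_0$ in $B_y$. The derivatives along $F$ satisfy*
$$\sum_{|\alpha|\le m}\|\partial_y^\alpha V\|_{L^2(\frac12B_y)}\lesssim\rho_k(y)^{-m}\Big(\|V\|_{L^2(B_y)}+\sum_{|\alpha|<m}\|\partial_y^\alpha\mathcal L_0V\|_{L^2(B_y)}\Big).$$
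*If the right-hand side is finite, then $\partial_y^\alpha V$ is admissible for $|\alpha|<m$.*

## 2 Singularities and profiles

### 2.1 The modes of a cone

We work in the conical setting of $F$, with $r=|z|$. Constant forms along $F$ factor out of $\mathcal D_0$, so we omit them. In an orthonormal polar frame, a field reads $\alpha+dr\wedge\beta$, where $\alpha(r)$ and $\beta(r)$ are forms on $\Sigma_F$. Let $D_\Sigma=d_\Sigma+\delta_\Sigma$, and let $J$ multiply $j$-forms by $j$. The usual computation in polar coordinates gives
$$r\mathcal D_0=\gamma\,(r\partial_r-A),\qquad \gamma=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad A=\begin{pmatrix}-J&D_\Sigma\\ D_\Sigma&J+1-c\end{pmatrix}.\tag{2.1}$$
The operator $A$ is self-adjoint with compact resolvent, and $A\gamma=\gamma(1-c-A)$.

Let $(e_j)$ be an orthonormal eigenbasis of $A$, with eigenvalues $\lambda_j$. The *modes* $h_j:=r^{\lambda_j}e_j$ are admissible in $X$ and solve $\mathcal D_0h_j=0$. So do the fields $h_j^*:=r^{1-c-\lambda_j}\gamma e_j$.

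We choose the basis using the Hodge decomposition of $\Sigma_F$. Let $\phi$ be a $j$-form with $\delta_\Sigma d_\Sigma\phi=\Lambda\phi$ and $\Lambda>0$. Set $\psi=d_\Sigma\phi/\sqrt\Lambda$. The planes $\{(a\psi,b\phi)\}$ and $\{(a\phi,b\psi)\}$ are stable under $A$, with matrices
$$\begin{pmatrix}-j-1&\sqrt\Lambda\\ \sqrt\Lambda&j+1-c\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}-j&\sqrt\Lambda\\ \sqrt\Lambda&j+2-c\end{pmatrix}.$$
Since $\Sigma_F$ is bi-Lipschitz to a hemisphere, $\ker D_\Sigma$ is spanned by the volume form $v_\Sigma$. With $\nu$ as in (1.3), the modes have the following degrees.

| type | eigenvectors | *regular* mode | *singular* mode |
|---|---|---|---|
| I | $(a\psi,b\phi)$ | $\nu-c/2$ | $-\nu-c/2$ |
| II | $(a\phi,b\psi)$ | $1+\nu-c/2$ | $1-\nu-c/2$ |
| III | $(0,v_\Sigma)$, resp. $(v_\Sigma,0)$ | $0$ | $1-c$ |

The degrees of type III equal $\nu-c/2$ and $1-\nu-c/2$ for $\nu=c/2$.

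Modes of types I and III are forms of pure degree, so they are closed and coclosed. If $h$ has type II and degree $\lambda$, then
$$dh=-\delta h=a\,r^{\lambda-1}\big(\sqrt\Lambda\,\psi,(\lambda+j)\phi\big),\qquad a\ne0.$$
Hence each regular mode of type I is a multiple of $dh$, where $h$ is regular of type II.

**Lemma 2.1.** *Regular modes are admissible in $\mathbb R^n$. If $c\ge2$, every $\nu\in\mathcal N_F$ exceeds $1/2$, so that*
$$\text{singular degrees}\ <\ s_0:=\tfrac{1-c}2\ <\ \text{regular degrees}.$$
*For every $c$, if $h_j$ is singular, then $h_j^*$ is a combination of regular modes.*

*Proof:* For $c=1$ the modes are $dr$ and $1$, and the claims are clear. Let $c\ge2$. If $h$ is regular, then $h$, $dh$ and $\delta h$ are locally square integrable. A point of $F^\perp$ has zero capacity, so $h$ is admissible.

The bound $\nu>1/2$ is clear from (1.3) unless $j=c/2-1$. For $c=2$ we have $\nu\ge\pi/\Theta>1/2$. The remaining case only occurs for $n\ge4$. There we use the inclusion $\operatorname{dom}d\cap\operatorname{dom}\delta\subset H^{1/2}$ on bounded Lipschitz domains [MitMitTay01, Theorem 11.2]. The regular mode of type I is thus locally in $L^{2c/(c-1)}$, which means that $\nu>1/2$.

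Finally, the map $\lambda\mapsto1-c-\lambda$ exchanges the two sides of $s_0$. ∎

We set $\|V\|_s:=\|r^{-s-c/2}V\|_{L^2(C_F)}$.

**Lemma 2.2.** *Let $V$ be admissible for $\mathcal D_0$ in $\mathbb R^n$ and supported in $\{r\le R\}$, with $\|V\|_s+\|\mathcal D_0V\|_s<\infty$. Let $s'\in(s,s+1]$ not be an eigenvalue of $A$. Then*
$$V=\sum_{h_j\ \rm regular,\ s<\lambda_j<s'}a_jh_j+V',\qquad a_j=-\langle\mathcal D_0V,h_j^*\rangle_{L^2(C_F)},$$
*and $\sum|a_j|+\|V'\|_{s'}\le C(R,s,s')\,\|\mathcal D_0V\|_s$.*

*Proof:* Let $v_j(r)$ and $g_j(r)$ be the components of $V$ on $e_j$ and of $\mathcal D_0V$ on $\gamma e_j$. Testing against radial multiples of $\gamma e_j$, we get $(r^{-\lambda_j}v_j)'=r^{-\lambda_j}g_j$. Hence
$$v_j(r)=-r^{\lambda_j}\int_r^\infty t^{-\lambda_j}g_j(t)\,dt.\tag{2.2}$$
If $\lambda_j<s'$, this equals $a_jr^{\lambda_j}+r^{\lambda_j}\int_0^rt^{-\lambda_j}g_j\,dt$. Hardy's inequalities, whose constants $|\lambda_j-s'|^{-1}$ are bounded, give the estimate.

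If $\lambda_j\le s$, then $a_j=0$ because $\|V\|_s<\infty$. If $h_j$ is singular, then $h_j^*$ is admissible, so $a_j=-\langle V,\mathcal D_0h_j^*\rangle=0$. ∎

### 2.2 Definition of the spaces $\mathcal A$

In a conical setting, an invariant family $w(x,\varepsilon)$ has *degree* $q$ if
$$w(tx,t\varepsilon)=t^q\sum_{m=0}^{m_0}\ln^m\!t\;w_m(x,\varepsilon)\qquad\text{for all }t>0.\tag{2.3}$$
This also applies to functions independent of $\varepsilon$. Each $w_m$ is a linear combination of dilates of $w$, and
$$w(x,\varepsilon)=\varepsilon^q\sum_m\ln^m\!\varepsilon\;W_m(z/\varepsilon),\qquad W_m:=w_m(\cdot,1).\tag{2.4}$$
Suppose that $w=O(\varepsilon^P)$. By (2.3), for $\varepsilon\le t\le1$, the quadratic mean of $w$ on $\{t<r<2t\}$ is
$$O\big(t^q(\varepsilon/t)^P(1+|\ln t|)^{m_0}\big).\tag{2.5}$$

Let $\mathbb M$ be the set of monomials $\varepsilon^p\ln^\ell\varepsilon$ with $p\in\mathbb P\setminus\{0\}$ and $\ell\in\mathbb N$. Let $Q_F:=\mathcal N_F-c/2+\mathbb P$. Its elements exceed $-c/2$, and it contains the regular degrees. The table shows that
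$$q\in Q_F\ \text{ and }\ h_j\text{ singular}\quad\Longrightarrow\quad q+1-\lambda_j\in\mathbb P\setminus\{0\}.\tag{2.6}$$

**Definition 2.3: profiles, atoms and the spaces $\mathcal A$.** We use downward induction on the dimension of the cells.

- A *profile of $\Omega$* is a constant form, possibly multiplied by a monomial $\varepsilon^p\ln^\ell\varepsilon\in\mathbb M$. Its degree is $0$, resp. $p$.
- Let $F\subset X$ be a cell of dimension $k$ in some setting. A *$K$-atom of level $k$* is a product $\theta_k\varphi w$, where $w$ is a profile of $F$ and $\varphi\in C^K(X)$ is scalar, independent of $\varepsilon$, and zero outside $N_F$. In a conical setting, $\varphi$ must have a degree.
- $\mathcal A_k^K$ is the set of finite sums of $K$-atoms of level $\ge k$, plus a remainder $O(\varepsilon^K)$. In a conical setting, all the terms of a sum must have the same degree. We write $\mathcal A^K:=\mathcal A^K_0$.
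- A *profile of a cell $F$* of dimension $<n$ is a family of fields in the conical setting of $F$ that has a degree in $Q_F$, lies in $L^2_{\rm loc}(\mathbb R^n)$ for each $\varepsilon$, and belongs to $\mathcal A^K$ for every $K$.

A profile $w$ is *admissible* if it is admissible in $\mathbb R^n$ and $\mathcal D_\varepsilon w$ is a profile or zero. Profiles of $\Omega$ count as admissible, with $\mathcal D_\varepsilon w=0$. An atom is admissible if its profile is.

The definition is not circular, because in the conical setting of $F$ all the cells of $X$ have larger dimension than $F$.

The cells of dimension $<k$ lie in the closure of the exterior of $N_F$. So Taylor's formula gives, for the coefficient of a $K$-atom,
$$|\partial^\alpha\varphi|\lesssim\rho_k^{K-|\alpha|},\qquad|\alpha|\le K.\tag{2.7}$$

**Lemma 2.4.**

1. *Profiles are stable under dilations, and under multiplication by elements of $\mathbb M$, by $M_\varepsilon^{\pm1}$ and by constant matrices. A constant form restricted to $\Omega_\varepsilon$ is a profile of degree $0$.*
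2. *Each profile satisfies $w=w^0+O(\varepsilon^\eta)$ in $L^2_{\rm loc}(\mathbb R^n)$, for some $\eta>0$ and some $w^0$ independent of $\varepsilon$. Hence each $G\in\mathcal A^K$, $K\ge1$, has a limit $G^0$. On compact subsets of $\Omega$, a profile or an atom minus its limit has an expansion on $\mathbb M$ at any order.*
3. *An admissible $K$-atom is admissible in $X$. With $\omega$ replaced by $0$ in conical settings, it satisfies*
$$\mathcal L_\varepsilon(\theta_k\varphi w)=\theta_k\varphi\,\mathcal D_\varepsilon w+\sum_i\theta_k\,\partial_i\varphi\;\sigma_iw-\omega\,\theta_k\varphi w+O(\varepsilon^{K-1}).\tag{2.8}$$

*Proof:* We use downward induction on the dimension.

1. The stability is checked atom by atom, since the medium is the corresponding model on the support of an atom. For constant forms, use the partition of unity $\chi_{F'}\prod_{\dim F''<\dim F'}(1-\chi_{F''})$, where $F',F''$ range over the cells of $X$ and $\chi_\Omega:=\mathbf 1_\Omega$. These functions are smooth in $X$ and have degree $0$.

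2. The convergence in $L^2_{\rm loc}(X)$ and the expansion follow from the induction hypothesis. The convergence near $L_F$ follows from (2.5) for $r\ge\varepsilon$ and from (2.4) for $r\le\varepsilon$, because $q>-c/2$.

3. Apply (1.4). The term containing $\nabla\theta_k$ is $O(\varepsilon^{K-1})$ by (2.7). ∎

Let $U$ be a sum of admissible $K$-atoms, with $K\ge2$. By Lemma 1.3, $U^0$ is admissible and $\mathcal L_0U^0=(\mathcal L_\varepsilon U)^0$.

### 2.3 Tools for solving in the spaces $\mathcal A$

The next lemma replaces the matching conditions. It says that an atom of high degree can be handed over to the neighboring cells.

**Lemma 2.5.** *For all $k$ and $K$ there is $K'=K'(k,K)\ge K$ with the following property. Any $K'$-atom of level $k$ whose profile has degree $\ge K'$ is, up to $O(\varepsilon^K)$, a sum of $K$-atoms of level $>k$ whose profiles have degree $<K'$.*

*Proof:* For $k=n$, take $K'=K+1$ and the empty sum. For $k<n$, let $K_1:=K'(k+1,K)$ and $K':=K_1+K+1$.

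Let $\theta_k\varphi w$ be such an atom, attached to $F$, and let $q\ge K'$ be the degree of $w$. In the conical setting of $F$, we write $w$ as an element of $\mathcal A^{K_1}$ and apply the induction hypothesis to its atoms. This gives
$$w=\sum_i\theta_{l_i}\varphi_iw_i+R,\qquad l_i>k,\quad \deg w_i<K_1,\quad R=O(\varepsilon^K).$$
Each $\varphi_i$ is $C^K$ outside $L_F$ and has degree $q-\deg w_i>K$. So it is $C^K$ on $\mathbb R^n$. By (G1), $\theta_{l_i}(\varphi\varphi_i)w_i$ is a $K$-atom of the original setting.

Dropping the factor $\theta_k$ costs $O(\varepsilon^K)$, by (2.7). Since $q>K$, (2.4) and (2.5) give $R=O(\varepsilon^K)$ in $L^2_{\rm loc}(\mathbb R^n)$. ∎

The following property will be proved for every cell in Theorem 3.6.

**Property $(\mathrm P_F)$.**

- (a) For each profile $g$ of $F$ of degree $q$, there is an admissible profile $w$ of degree $q+1$ with $\mathcal D_\varepsilon w=g$.
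- (b) For each regular mode $h_j$, there is an admissible profile $H_j$ of degree $\lambda_j$ with $\mathcal D_\varepsilon H_j=0$ and $H_j^0=h_j$.

**Lemma 2.6.** *Assume $(\mathrm P_F)$, where $\dim F=k<n$. For each $K$ there is $K'$ with the following property. Let $G$ be a $K'$-atom attached to $F$, with a profile of degree $q$. Then there is a sum $U$ of admissible $K$-atoms attached to $F$, with profiles of degree $\ge q+1$, such that $G-\mathcal L_\varepsilon U\in\mathcal A^K_{k+1}$.*

*Proof:* Write $G=\theta_k\varphi g$ and solve $\mathcal D_\varepsilon w=g$. By (2.8), $G-\mathcal L_\varepsilon(\theta_k\varphi w)$ is, up to $O(\varepsilon^{K'-1})$, a sum of $(K'-1)$-atoms attached to $F$ with profiles of degree $q+1$. We repeat this until Lemma 2.5 applies. Since $q>-n/2$, the number of repetitions is bounded in terms of $K$ only. ∎

## 3 Construction of the asymptotic expansion

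### 3.1 Lifting a solution of the limit problem

In this subsection we fix a setting, and we assume $(\mathrm P_F)$ for all cells $F\subset X$ of dimension $<n$.

**Proposition 3.1.** *For each $K$ there is $K'$ with the following property. Let $G\in\mathcal A^{K'}$, and let $V$ be admissible for $\mathcal D_0$ in $X$, with $\mathcal L_0V=G^0$. In a conical setting, assume that $G$ and $V$ have degrees $q$ and $q+1$. Then there is a sum $U$ of admissible $K$-atoms, of degree $q+1$ in the conical case, such that*
$$U^0=V\qquad\text{and}\qquad G-\mathcal L_\varepsilon U\in\mathcal A_n^K.$$

*Proof:* We build $U$ by successive additions. Adding $U'$ replaces the pair $(G,V)$ by $(G-\mathcal L_\varepsilon U',\,V-U'^0)$, which preserves the relation $\mathcal L_0V=G^0$. We show by induction on $k$ that we can reach
$$G\in\mathcal A_k^{K_k}\qquad\text{and}\qquad\rho_k^{-K_k}V\in L^2_{\rm loc}(X).\tag{H$_k$}$$
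This holds at the outset when $k$ is the smallest dimension of a cell of $X$.

Let $k<n$ and fix the target $K_{k+1}$. Each operation below reaches any prescribed value of $K$, provided that it starts from a large enough value, independent of the data. The number of operations is bounded in terms of $K_{k+1}$. So $K_k$ can be chosen by going backwards, and we write $K$ for all intermediate values. By (G2), the cells $F$ of dimension $k$ can be treated separately.

*Step 1: the atoms of level $k$.* Lemma 2.6 removes them from $G$, so that $G\in\mathcal A_{k+1}^K$. By (2.7), we still have $\rho_k^{-K}V\in L^2_{\rm loc}(X)$.

*Step 2: tangential regularity.* We say that a field $W$ has *order $s$* if
$$\rho_k^{-K}|z|^{-s-c/2}\,\partial_y^\alpha W\in L^2(N_F\cap Y)\qquad\text{for all }|\alpha|\le K\text{ and all compact }Y\subset X.$$
By (G2) and (2.7), in the balls $B_y$ we have $G^0=\sum\varphi_iw_i^0$, where the $w_i^0$ are invariant along $F$ and $|\partial^\alpha\varphi_i|\lesssim\rho_{k+1}^{K-|\alpha|}$. Thus $G^0$ has any prescribed order, and this remains true as long as $G\in\mathcal A_{k+1}^K$.

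Cover $N_F$ by balls $\frac12B_y$ such that the $B_y$ have bounded overlap. Summing the estimates of Lemma 1.3(3) shows that $V$ has order $-c/2$.

*Step 3: raising the order.* Assume that $V$ has order $s$. Choose $s'\in[s+\frac12,s+1]$ outside the spectrum of $A$.

The transverse part of $\mathcal D_0(\chi_FV)$ is obtained by subtracting the terms $\sigma_i\partial_{y_i}(\chi_FV)$, so it has order $s$. We apply Lemma 2.2 for almost every $y$, to $\chi_FV$ and to its $y$-derivatives. This gives
$$\chi_FV=\sum_{h_j\ \rm regular,\ s<\lambda_j<s'}a_j(y)\,h_j(z)+V',$$
where $V'$ has order $s'$ and the functions $\rho_k^{-K}\partial^\alpha a_j$, $|\alpha|\le K$, are square integrable on $F\cap Y$.

By Sobolev's inequality on the balls $F\cap B_y$, the $a_j$ and their derivatives vanish to high order on the cells of dimension $<k$. Hence $\chi_Fa_j\in C^K(X)$. In a conical setting, the formula for $a_j$ shows that it has degree $q+1-\lambda_j$.

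We add to $U$ the atoms $\theta_k\chi_Fa_jH_j$. Then $V$ becomes
$$\chi_FV'+(1-\chi_F^2)V.$$
This field has order $s'$, because $|z|\gtrsim\rho_k$ where $\chi_F\ne1$.

By (2.8), the addition creates in $G$ new atoms attached to $F$, with profiles of degree $\lambda_j>s$. We remove them by Lemma 2.6. The correcting profiles have degree $>s+1\ge s'$, so the limits of the correcting atoms have order $s'$. Thus $V$ has order $s'$, and again $G\in\mathcal A^K_{k+1}$.

We repeat Step 3 until $s\ge K_{k+1}$. We have $\rho_{k+1}=|z|$ in the sets $N_F$, and $\rho_{k+1}\gtrsim\rho_k$ elsewhere. This gives $(\mathrm H_{k+1})$.

*Step 4: the last atom.* Under $(\mathrm H_n)$, the field $\mathcal L_0V=G^0$ is $C^{K_n}$, and both $V$ and $G^0$ vanish to high order on $\partial\Omega$. Interior elliptic estimates on balls of radius comparable to $\rho_n$ give $V\in C^K(X)$. So $\theta_nV$ is a sum of admissible $K$-atoms of level $n$, and we add it to $U$. ∎

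**Corollary 3.2.** *In a conical setting, the conclusion of Proposition 3.1 can be improved to $G-\mathcal L_\varepsilon U=O(\varepsilon^K)$.*

*Proof:* The residual belongs to $\mathcal A_n^K$ and its limit is zero. So it has the form
$$G-\mathcal L_\varepsilon U=\sum_{m\in\mathbb M}m(\varepsilon)\,\theta_nf_m+O(\varepsilon^K),\tag{3.1}$$
where the sum is finite. Each $f_m\in C^K(X)$ vanishes outside $\Omega$ and has a degree $q_m$.

The equation $\mathcal D_0V_m=f_m$ has a solution of degree $q_m+1$ that is admissible in $X$. Indeed, set $V_m=r^{q_m+1}T(\ln r)$. By (2.1), we must solve $T'+(q_m+1-A)T=S$ for a given polynomial $S$. We do so by integration on $\ker(q_m+1-A)$, and by a finite Neumann series on its orthogonal complement.

We apply Proposition 3.1 to each pair $(\theta_nf_m,V_m)$, and add $m(\varepsilon)$ times the result to $U$. The new residual has the form (3.1), and its smallest exponent has increased by at least $1$. After $K+1$ rounds it is $O(\varepsilon^K)$. As before, the regularity needed in each round is chosen backwards. ∎

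### 3.2 Existence of the profiles

We work in the conical setting of $F$. A field $W$ has *growth at most $s$* if
$$\|W(2^i\cdot)\|_{L^2(1<r<2)}=O(2^{(s+\eta)i})\qquad\text{as }i\to\infty,\text{ for all }\eta>0.$$
If a family (2.4) is $O(\varepsilon^P)$, then the $W_m$ have growth at most $q-P$. Conversely, this growth implies that the family is $O(\varepsilon^{P-\eta})$ for all $\eta>0$.

The next two lemmas concern $\varepsilon=1$. They are proved in Appendix B.

**Lemma 3.3.** *Let $G\in L^2_{\rm loc}(\mathbb R^n)$ have growth at most $-n-1$. Then $\mathcal D_1W=G$ has a solution that is admissible in $\mathbb R^n$ and has growth at most $s_0=(1-c)/2$.*

**Lemma 3.4.** *Let $\tau<\tau'$ lie outside the spectrum of $A$, and let $I:=\{j:\tau<\lambda_j<\tau'\}$. For $j\in I$, let $Y_j$ be admissible in $X$, such that $Y_j-h_j$ has growth $<\lambda_j$ and $\mathcal D_1Y_j$ has growth at most $\lambda_j-1-(\tau'-\tau)$.*

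*Let $W$ be admissible in $X$, with growth $<\tau'$, and let $\mathcal D_1W$ have growth at most $\tau-1$. Then $W-\sum_{j\in I}a_jY_j$ has growth at most $\tau$ for some constants $a_j$.*

They give a criterion for membership in $\mathcal A^K$ that only involves the behavior away from the boundary.

**Lemma 3.5.** *Assume $(\mathrm P_{F'})$ for the cells $F'\subset X$. Let $w=O(1)$ have degree $q$ and be admissible in $X$, with $\mathcal D_\varepsilon w=O(\varepsilon^{K+1})$.*

*Suppose that, whenever $p=q-\lambda_j\ge0$ is not in $\mathbb P\setminus\{0\}$, the family $w$ has an expansion on $\mathbb M$ in the sense of distributions in $\Omega$, with remainder $O(\varepsilon^{p+\eta})$ for some $\eta>0$. Then $w\in\mathcal A^K$.*

*Proof:* Choose $\tau\in(q-K-1,q-K)$ and $\tau'>q$ outside the spectrum, with no eigenvalue in $(q,\tau']$.

Corollary 3.2, with $G=0$ and $V=h_j$, gives a sum of atoms $U_j$ of degree $\lambda_j$, with limit $h_j$ and a residual of arbitrarily high order. By Lemma 2.4, the fields $Y_j:=U_j(\cdot,1)$ satisfy the hypotheses of Lemma 3.4. We apply that lemma to each $W_m$ in (2.4) and obtain
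$$w=\sum_{j\in I}\varepsilon^{q-\lambda_j}\,T_j(\ln\varepsilon)\,\widetilde U_j+O(\varepsilon^{q-\tau-\eta}),\qquad\widetilde U_j:=\varepsilon^{\lambda_j}Y_j(z/\varepsilon),$$
for all $\eta>0$, where the $T_j$ are polynomials.

We have $\widetilde U_j=h_j+O(\varepsilon^\eta)$ for some $\eta>0$. By (2.3) with $t=1/\varepsilon$, $\widetilde U_j$ is a combination of dilates of $U_j$, with coefficients polynomial in $\ln\varepsilon$. So the terms with $q-\lambda_j\in\mathbb P\setminus\{0\}$ are sums of atoms, and they have expansions on $\mathbb M$ in $\Omega$.

Suppose that some other term is non-zero, and let $p$ be the smallest exponent $q-\lambda_j$ among such terms. Then $\varepsilon^p\sum_{\lambda_j=q-p}T_j(\ln\varepsilon)h_j$ has an expansion on $\mathbb M$ up to $O(\varepsilon^{p+\eta})$. This is impossible, because $p\notin\mathbb P\setminus\{0\}$ and the $h_j$ are linearly independent. ∎

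**Theorem 3.6: existence of the profiles.** *Property $(\mathrm P_F)$ holds for every cell of dimension $<n$.*

*Proof:* We use induction on the codimension. Corollary 3.2 and Lemma 3.5 are then available in the conical setting of $F$. For a face, they require no hypothesis.

*Step 1: lifting.* Let $q\in Q_F$, and let $g$ be zero or a profile of degree $q$. Let $V$ have degree $q+1$ and be admissible in $X$, with $\mathcal D_0V=g^0$. We build an admissible profile $w$ of degree $q+1$ with $\mathcal D_\varepsilon w=g$ and $w^0=V$.

For each $K$, Corollary 3.2 gives a sum $U^K$ of admissible $K$-atoms, with limit $V$ and $g-\mathcal D_\varepsilon U^K=O(\varepsilon^K)$. Because of the cutoffs $\theta_l$, it vanishes near $L_F$, so it is admissible in $\mathbb R^n$.

Fix $K_0\ge q+n+1$ and write
$$g-\mathcal D_\varepsilon U^{K_0}=\varepsilon^q\sum_m\ln^m\!\varepsilon\;G_m(z/\varepsilon).$$
Solve $\mathcal D_1W_m=G_m$ by Lemma 3.3, and set
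$$w:=U^{K_0}+\varepsilon^{q+1}\sum_m\ln^m\!\varepsilon\;W_m(z/\varepsilon).$$
Then $\mathcal D_\varepsilon w=g$, and $w-U^{K_0}=O(\varepsilon^{q+1-s_0-\eta})$ for all $\eta>0$. In particular $w$ tends to $V$.

It remains to show that $w\in\mathcal A^K$ for all $K$. We apply Lemma 3.5 to $w-U^{K+1}$, which has degree $q+1$. In $\Omega$, it has an expansion on $\mathbb M$ up to any order below $q+1-s_0$.

If $p=q+1-\lambda_j$ is not in $\mathbb P\setminus\{0\}$, then $\lambda_j$ is not a singular degree, by (2.6). This forces $c\ge2$ and $\lambda_j>s_0$, so $p<q+1-s_0$. The hypothesis of Lemma 3.5 therefore holds.

*Step 2: part (a) and modes of type II.* For a profile $g$, a suitable $V$ exists by the proof of Corollary 3.2. This proves (a). For a regular mode $h$ of type II, take $q=\nu-c/2$, $g=0$ and $V=h$.

*Step 3: modes of types I and III.* Let $h$ be such a regular mode. Its degree is $q=\nu-c/2\in Q_F$. We write $h=dV$, where $V$ has degree $q+1$.

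- For type I, $V$ is a multiple of a mode of type II, and we set $g:=0$.
- For type III, $h$ is the volume form of $F^\perp$ and $V=\iota_zh/c$. Then $\mathcal D_0V=h$, and we set $g:=M_\varepsilon^{-1}h$ on $\Omega_\varepsilon$. This is a profile by Lemma 2.4.

In both cases $\delta M_\varepsilon g=0$. Let $w$ be given by Step 1, and let $H:=dw$. Then $dH=0$ and
$$\delta M_\varepsilon H=\delta(M_\varepsilon g-\delta M_\varepsilon w)=0.$$
So $H$ is admissible and $\mathcal D_\varepsilon H=0$. It is $O(1)$ by Lemma 1.3(1). Differentiating the expansion of $w$ in $\Omega$ shows that $H-h$ has an expansion on $\mathbb M$ at any order, in the sense of distributions.

Let $U$ be the sum of atoms given by Corollary 3.2 for the pair $(0,h)$ at order $K+1$. Lemma 3.5 applies to $H-U$. Hence $H\in\mathcal A^K$ for all $K$, and $H^0=h$. ∎

## 4 Error estimates

Let $B$ be a ball that contains the obstacle, the support of $f$ and the closures of the sets $N_F$ with $\dim F<n$.

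**Proposition 4.1: uniform stability.** *There is $\varepsilon_0>0$ with the following property. For $0\le\varepsilon\le\varepsilon_0$ and $G\in L^2(\Omega_\varepsilon\cap B)$, the equation $(\mathcal D_\varepsilon-\omega)U=G$ has a unique admissible outgoing solution. For every ball $B'$, it satisfies $\|U\|_{L^2(B')}\le C_{B'}\|G\|_{L^2}$, uniformly in $\varepsilon$.*

*Proof:* Let $\zeta\in[\omega,\omega+\mathrm i]$. Let $R(\zeta)$ be the convolution with the outgoing fundamental solution of $-\Delta-\zeta^2$, followed by $d+\delta+\zeta$. It maps compactly supported $L^2$ fields to $L^2_{\rm loc}$, continuously in $\zeta$.

Let $\chi\in C_c^\infty(B)$ equal $1$ near the obstacle. We call a solution of $(\mathcal D_\varepsilon-\zeta)U=G$ outgoing if
$$(1-\chi)U=R(\zeta)\,(d+\delta-\zeta)\big((1-\chi)U\big).\tag{4.1}$$
For $\zeta=\omega$ this is Sommerfeld's condition. Otherwise it means that $U\in L^2$.

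*Step 1: uniqueness for $\varepsilon=0$.* If $\zeta\neq\omega$, it follows from self-adjointness. Let $\zeta=\omega$ and $G=0$, and set $\gamma=\sum_i\sigma_ix_i/|x|$.

The symmetry of $\mathcal D_0$ gives $\int_{|x|=R}\langle\gamma U,U\rangle=0$ for large $R$. The radiation condition and the equation give $\gamma U=-\mathrm iU+o(R^{(1-n)/2})$. Hence $\int_{|x|=R}|U|^2\to0$. By Rellich's lemma, $U$ vanishes outside a ball. It is analytic in the connected set $\Omega$, so $U=0$.

*Step 2: the estimate.* We claim that outgoing solutions satisfy $\|U\|_{L^2(B)}\lesssim\|G\|$, uniformly in $\zeta$ and in small $\varepsilon\ge0$. Otherwise there are $\varepsilon_m\to0$, $\zeta_m\to\zeta$, and solutions with $\|U_m\|_{L^2(B)}=1$ and $G_m\to0$.

They are bounded in $L^2_{\rm loc}$ by (4.1). By Lemma 1.3(2), a subsequence converges to a non-zero outgoing solution of the homogeneous limit problem. This contradicts Step 1. The estimate extends to $B'$ by (4.1).

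*Step 3: existence.* Let $\zeta\ne\omega$ and $U\in\operatorname{dom}\mathcal D_\varepsilon$. Subtracting $(1-\chi)R(\zeta)(\mathcal D_\varepsilon-\zeta)U$ from $U$ leaves a source supported in $B$. So Step 2 and (4.1) show that $\mathcal D_\varepsilon-\zeta$ is bounded below on $L^2$.

The same holds for the coefficient $M_\varepsilon^{\mathsf T}$. By complex conjugation and Lemma 1.3(1), the adjoint of $M_\varepsilon(\mathcal D_\varepsilon-\zeta)$ is injective. Hence $\mathcal D_\varepsilon-\zeta$ is invertible. By Step 2, $(\mathcal D_\varepsilon-\zeta)^{-1}G$ has a weak limit point in $L^2_{\rm loc}$ as $\zeta\to\omega$. This is the required solution. ∎

**Theorem 4.2: global error estimate.** *For each $K$ there is a finite sum $U^K_\varepsilon$ of admissible atoms, whose limit solves (1.5) for $\varepsilon=0$, with the following property. The error $R:=U_\varepsilon-U_\varepsilon^K$ satisfies, for every ball $B'$,*
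$$\|R\|_{L^2(\Omega_\varepsilon\cap B')}+\|dR\|_{L^2(\Omega_\varepsilon\cap B')}+\|\delta M_\varepsilon R\|_{L^2(\Omega_\varepsilon\cap B')}=O(\varepsilon^K).$$

Through (1.6), this approximates the electric field to $O(\varepsilon^K)$ in $H(\operatorname{curl})$, up to the boundary. By (2.4), the approximation is assembled from finitely many functions that do not depend on $\varepsilon$.

*Proof:* For small $\varepsilon$, $f=\theta_nf$ is a sum of atoms of any regularity. Let $V$ be the outgoing solution of $\mathcal L_0V=f$. By Theorem 3.6, Proposition 3.1 applies to the pair $(f,V)$ and leaves a residual of the form (3.1).

Outside $B$, the sum of atoms equals $V$, so the residual vanishes there. Hence the $f_m$ are supported in $\overline B$. We iterate as in Corollary 3.2, now taking for $V_m$ the outgoing solution of $\mathcal L_0V_m=f_m$.

After $K+1$ rounds we obtain an admissible outgoing field $U^K_\varepsilon$, such that $f-\mathcal L_\varepsilon U^K_\varepsilon$ is $O(\varepsilon^K)$ and supported in $\overline B$. Proposition 4.1 bounds $R$, and Lemma 1.3(1) bounds the other two terms. ∎

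*Proof of Theorem 1.2:* By Lemma 2.4 and Theorem 4.2, on compact subsets of $\Omega$, the difference $U_\varepsilon-V$ has an expansion on $\mathbb M$ up to $O(\varepsilon^K)$, for every $K$. The coefficients of such an expansion are unique. So they do not depend on $K$, and only finitely many powers of $\ln\varepsilon$ occur for each $p$.

Identifying coefficients in (1.5) shows that they solve $(d+\delta-\omega)U_{p,\ell}=0$ in $\Omega$ when $p>0$. The remainders thus solve this homogeneous elliptic system near $Y$, and their $L^2$ bounds give $C^m$ bounds. Section 1.2 transfers the result to (1.1) and (1.2). ∎

## A Appendix: proof of Lemma 1.3

We omit the index $\varepsilon$.

**Point 1.** On invariant fields, $d$ and $\delta$ are still adjoint in $L^2(F^\perp)$. To obtain Green's formula, multiply both fields by a real function $\chi(y)\in C_c^\infty$ and use $\int\chi\nabla\chi=0$. The argument below therefore covers both cases.

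The ranges of $d$ and $\delta$ are orthogonal, so $\langle M\mathcal DU,dU\rangle=\langle M\,dU,dU\rangle$. With (A1), this gives the estimate.

Green's formula shows that the adjoint of $M\mathcal D$ extends $M^*\mathcal D'$. Conversely, assume that $|\langle M\mathcal DU,W\rangle|\lesssim\|U\|$ on $\operatorname{dom}\mathcal D$. By the Lax–Milgram theorem on $\overline{\operatorname{ran}d}$, every $U\in L^2$ splits boundedly as $U_1+U_2$, with $dU_1=0$ and $\delta MU_2=0$.

- If $U\in\operatorname{dom}d$, then $M\,dU=M\mathcal DU_2$. Hence $M^*W\in\operatorname{dom}\delta$.
- If $MU\in\operatorname{dom}\delta$, then $\delta MU=M\mathcal DU_1$. Hence $W\in\operatorname{dom}d$.

So $W\in\operatorname{dom}\mathcal D'$.

**Point 2.** After a cutoff and a dilation, we may assume that we are in the physical setting and that the supports are bounded. By point 1, $dU_m$ and $\delta M_mU_m$ are bounded.

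We pull back by $\Psi_{\varepsilon_m}$. This preserves these bounds and (A1), and it only changes the fields in a shrinking neighborhood of $\partial\Omega$. So we may work on a fixed bounded Lipschitz domain, with $M_m\to\mathrm{Id}$ boundedly and almost everywhere, and with $U_m\rightharpoonup U$.

Write $U_m=d\alpha_m+\beta_m$, with $\alpha_m\perp\ker d$ and $\delta\beta_m=0$. By the compact embedding, $\alpha_m\to\alpha$ and $\beta_m\to\beta$ strongly along a subsequence. Then
$$\langle M_m(U_m-U),U_m-U\rangle=\langle\delta M_mU_m,\alpha_m-\alpha\rangle+\langle M_mU_m,\beta_m-\beta\rangle-\langle M_mU,U_m-U\rangle\to0.$$
So $U_m\to U$ strongly. The other claims follow because $d$ and $\delta$ are closed.

**Point 3.** Let $U\in\operatorname{dom}\mathcal D_0$ be compactly supported in $B_y$ and smooth along $F$. Let $e$ be a unit vector along $F$. Cartan's formula $\partial_e=\iota_ed+d\iota_e$ gives
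$$\|\partial_eU\|^2=\langle\iota_edU,\partial_eU\rangle-\langle\iota_e\partial_eU,\delta U\rangle.$$
Hence $\|\partial_eU\|\lesssim\|\mathcal D_0U\|$.

Mollification along $F$ preserves the domain and commutes with $\mathcal D_0$. It removes the smoothness assumption. It also shows that $\partial_eV$ is admissible when $\partial_e\mathcal L_0V\in L^2$. We conclude by iterating with nested cutoffs. ∎

## B Appendix: the model problems at infinity

All norms are taken on $F^\perp$. We set $|W|_i:=\|W(2^i\cdot)\|_{L^2(1<r<2)}$. By the proof of Lemma 2.2, a solution of $\mathcal D_0U=0$ on an annulus is a series of modes.

### B.1 Proof of Lemma 3.3

*The case $c=1$.* Let $e$ be the unit normal, and set $a=e\wedge W$ and $b=\iota_eMW$. The field $W$ is admissible when $a$ and $b$ are locally $H^1$ and $a$ vanishes at the endpoint of $\Omega_F$. The equation reads $a'-M^{-1}b'=G$.

The ranges of $e\wedge$ and $\iota_e$ are orthogonal complements. So, by (A1), the pointwise maps $W\mapsto(a,b)$ and $(a',b')\mapsto a'-M^{-1}b'$ are uniformly invertible. Since $G\in L^1$, integrating from the endpoint gives a bounded solution.

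*The case $c\ge2$.* Let
$$m_i:=2^{-is_0}|U|_i,\qquad g_i:=2^{i(1-s_0)}\sum_{|l-i|\le1}|\mathcal D_\varepsilon U|_l.$$
For a series of modes, $m_i^2=\sum_jb_j4^{i(\lambda_j-s_0)}$ with $b_j\ge0$. By Lemma 2.1, $s_0$ is not an eigenvalue. So there is $\eta>0$ such that $m_{i-1}^2+m_{i+1}^2\ge(2+2\eta)m_i^2$ for every such series.

We deduce that, for small $\varepsilon$, all $i\ge0$ and all admissible $U$,
$$(2+\eta)\,m_i^2\le m_{i-1}^2+m_{i+1}^2+Cg_i^2.\tag{B.1}$$
By scaling, it suffices to treat $i=0$. If (B.1) failed, there would be a sequence with $\varepsilon\to0$, $m_0=1$, $m_{-1}^2+m_1^2\le2+\eta$ and $g_0\to0$. By Lemma 1.3(2), a subsequence would converge to a series of modes, strongly on the middle annulus and weakly on the other two. This contradicts the previous inequality.

Let $\varpi=(1+r)^{1/2}$, and let $U$ have bounded support. Summing (B.1) over $i\ge0$ gives
$$\|\varpi^{-1}U\|\lesssim\|\varpi\,\mathcal D_\varepsilon U\|+\|U\|_{L^2(r<1)}.$$
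The last term can be dropped for small $\varepsilon$. Otherwise, Lemma 1.3(2) would give a non-zero solution of $\mathcal D_0U=0$, admissible in $\mathbb R^n$, with $\varpi^{-1}U\in L^2$.

Such a solution contains no regular mode, since regular degrees exceed $s_0$. Let $\chi$ be a radial cutoff equal to $1$ near $0$. By (2.2), the coefficient of a singular mode $h_j$ is $-\langle\mathcal D_0(\chi U),h_j^*\rangle$, which vanishes because $h_j^*$ is admissible. So $U=0$, a contradiction.

We apply this to the coefficient $M^*$, fix a small $\varepsilon$ and rescale. For admissible fields with bounded support, we obtain
$$\|\varpi^{-1}U\|\lesssim\|\varpi\,\mathcal D_1'U\|.$$
Since $\varpi G\in L^2$, the Hahn–Banach theorem gives $W$ with $\varpi^{-1}W\in L^2$ and $\langle M^*\mathcal D_1'U,W\rangle=\langle U,MG\rangle$ for all such $U$. By Lemma 1.3(1) and (1.4), $W$ is admissible and $\mathcal D_1W=G$. Its growth is at most $s_0$. ∎

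### B.2 Proof of Lemma 3.4

Let $E_i$ be the distance in $L^2(1<r<4)$ from $W(2^i\cdot)$ to the span of the $Y_j(2^i\cdot)$. Let $a^{(i)}_j$ be the coefficients of the projection.

We have $2^{-i\lambda_j}Y_j(2^i\cdot)\to h_j$. So, for $i$ larger than some $i_0$, we have $|a_j^{(i)}|\lesssim2^{(\tau'-\lambda_j)i}$. Comparing two consecutive projections on their common annulus gives
$$\sum_{j\in I}2^{i\lambda_j}\,\big|a_j^{(i+1)}-a_j^{(i)}\big|\lesssim E_i+E_{i+1}.\tag{B.2}$$
Let $s:=\limsup i^{-1}\log_2E_i$, so that $s<\tau'$. If $s\le\tau$, then (B.2) shows that $a_j^{(i)}$ converges to some $a_j$, and that $W-\sum a_jY_j$ has growth at most $\tau$. It remains to exclude the case $s>\tau$.

Assume that $s>\tau$, and choose $\eta>0$ with $[s-\eta,s+\eta]\subset(\tau,\tau')$. Set $b_i:=\log_2E_i-si$. Take a sequence of indices $l\to\infty$ with $b_l/l\to0$. For each of them, let $i\ge i_0$ maximize $b_i-\eta|i-l|$. Then $i\to\infty$, and
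$$E_{i+m}\le2^{sm+\eta|m|}E_i\qquad\text{for all }m\ge i_0-i.\tag{B.3}$$
In particular $E_i\gtrsim2^{(s-\eta)i}$. Along these indices, consider
$$Z_i:=E_i^{-1}\Big(W-\sum_{j\in I}a_j^{(i)}Y_j\Big)(2^i\cdot).$$
By (B.2) and (B.3), we have $|Z_i|_m\lesssim2^{\tau m}+2^{\tau'm}$ for $m\ge i_0-i$. The hypotheses on $\mathcal D_1W$ and $\mathcal D_1Y_j$, together with $s-\eta>\tau$, give $\mathcal D_{2^{-i}}Z_i\to0$ in $L^2_{\rm loc}(X)$.

By Lemma 1.3(2), a subsequence converges to a solution $Z$ of $\mathcal D_0Z=0$ in $X$, which satisfies $|Z|_m\lesssim2^{\tau m}+2^{\tau'm}$ for all $m\in\mathbb Z$. So $Z$ is a combination of the $h_j$ with $j\in I$. But in $L^2(1<r<4)$ it has norm $1$ and is orthogonal to all these modes. This is a contradiction. ∎
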